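\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\title{Bouchaud walks with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the scaling limits of the Bouchaud trap model on $\ZZ^d$ for every $d\ge1$, every sequence of drifts, and every trap law whose tail is regularly varying with index $-\alpha\in(-1,0)$. For $d\ge2$ the limits are quenched, and a single set of environments of full probability serves for all drifts at once. The critical limit is a fractional kinetics process with drift. For pure power tails it appears at drifts of order $n^{-\alpha/2}$ if $d\ge3$ and of order $n^{-\alpha/2}(\log n)^{-(1-\alpha)/2}$ if $d=2$. For $d=1$ the quenched law stays random, and we identify its limit. We prove aging of the two-point function in all regimes, as expected for $d=1$ by Gantert, M\"orters and Wachtel. We also compute the quenched mean displacement for $d\geq2$. The Einstein relation holds for all vanishing drifts if $d\ge3$, and can fail by an explicit factor if $d=2$.
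\end{abstract}
\maketitle

\section{\textbf{Introduction}}

In the \textit{Bouchaud trap model} (B.T.M.) \cite{bou}, each site $x\in\ZZ^d$ carries a depth $\tau_x>0$. The depths are i.i.d., with a heavy tail of index $\alpha\in(0,1)$. A walk $X$ waits at $x$ for an exponential time of mean $\tau_x$ and then steps to a neighbor. The steps are chosen independently of the depths, and may have a drift $\eps$.

Without drift the scaling limits are known. For $d=1$, Fontes, Isopi and Newman \cite{fin} obtained the singular diffusion now called the F.I.N.\ diffusion, and proved aging. For $d\ge2$, Ben Arous and \v Cern\'y \cite{bc} proved quenched convergence to the fractional kinetics process; see also \cite{bcm,mou}. For a constant drift on $\ZZ$, Zindy \cite{zin} obtained aging and convergence to the inverse of a stable subordinator. Fontes and Mathieu \cite{fm} treated general fixed step distributions on $\ZZ^d$, with limits that are annealed or hold in probability over the environment. A fixed bias has also been studied among heavy-tailed conductances \cite{fk,ds}.

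The passage from zero to constant drift was found by Cabezas \cite{cab} and, independently, by Gantert, M\"orters and Wachtel \cite{gmw}. They take $d=1$, a tail equivalent to $u^{-\alpha}$, and a drift of order $n^{-a}$ at time scale $n$. They prove three annealed limit theorems, with a transition at $a=\alpha/(\alpha+1)$. The authors of \cite{gmw} also prove sub-aging, and expect that $\PP[X(n)=X(2n)]$ has a nontrivial limit in every regime. (For one-dimensional conductances with a weak bias, aging is studied in \cite{cks}.) For $d\ge2$ we know of no limit theorem for the B.T.M.\ with vanishing drift. In physics, Burov \cite{bur} and Shafir and Burov \cite{sb} computed the disorder-averaged response to a fixed force, and found a logarithmic nonlinearity in the plane.

Here the dimension and the drifts $\eps_n$ are arbitrary, and the tail is only regularly varying. We define a number $N_n$, the order of the number of steps made by time $n$, and find the following regimes.
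\begin{itemize}
\item \textbf{Supercritical case} ($|\eps_n|^2N_n\to\infty$). The limit is an inverse stable subordinator in the direction of the drift. For $d\ge2$ we also obtain the transversal fluctuations.
\item \textbf{Critical case} ($|\eps_n|^2N_n$ of order one). The limit is the drifted F.I.N.\ diffusion if $d=1$. If $d\ge2$, it is a drifted Brownian motion run by an independent inverse stable subordinator.
\item \textbf{Subcritical case} ($|\eps_n|^2N_n\to0$). The limit is that of the walk without drift.
\end{itemize}
The main point is that, for $d\ge2$, these limits hold in almost every environment \emph{simultaneously for all sequences of drifts}. The drift may even be chosen after looking at the environment, with the aim of finding or avoiding deep traps. For $d=1$ we show that no such self-averaging occurs. We then prove aging in all dimensions and regimes, which confirms the expectation of \cite{gmw}.

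We comment on the proofs. As in \cite{gmw,bur}, averaging over the depths turns the Laplace transform of the clock into a functional of the local times. As in \cite{fm}, slow variation of the Green function gives an exponential law for these local times. The passage from annealed to quenched limits by concentration along a sparse sequence of times goes back to Bolthausen and Sznitman \cite{bs}, and was used for traps in \cite{mou}. To handle all drifts we need exponential concentration. It comes from bounding the influence of a depth by the probability of hitting its site. In the plane this bound is poor for weak drifts, but there are few weak drifts that the walk can tell apart, and these two effects balance. For $d=1$ we couple the environments as in \cite{fin,cab,gmw}. Aging follows from the monotonicity of return probabilities.

Section \ref{results} contains the definitions and statements. Section \ref{high} treats $d\ge2$, Section \ref{one} treats $d=1$, and Section \ref{aging} proves aging.

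\section{\textbf{Notations and Main Results}}\label{results}

Under a measure $P$, with expectation $E$, let $\tau=(\tau_x)_{x\in\ZZ^d}$ be positive and i.i.d. We assume that $u\mapsto P[\tau_0>u]$ is regularly varying at infinity with index $-\alpha$, where $0<\alpha<1$. Let $\eps=(\eps^{(1)},\dots,\eps^{(d)})\in[-1,1]^d$. The B.T.M.\ with drift $\eps$ is the process $X$ which starts at $0$ and jumps from $x$ to $x\pm\mathbf e_i$ at rate $(1\pm\eps^{(i)})/(2d\tau_x)$. Its quenched law is $\PP^\eps_\tau$ and its annealed law is $\PP^\eps$. We often omit $\eps$. Constants $c,C$ never depend on $\eps$.

The \textit{embedded walk} $Y$ is the continuous time walk, independent of $\tau$, with rates $(1\pm\eps^{(i)})/(2d)$. Its velocity is $v=\eps/d$. Let $H_x$ be its hitting time of $x$. Let $L_t(x)$ be the time it spends at $x$, and $R_t$ the number of sites it visits, up to time $t$. Then
\[
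X(t)=Y_{S^{-1}(t)},\qquad S(t):=\sum_x\tau_xL_t(x),
\]
where $f^{-1}(t):=\inf\{s:f(s)>t\}$. For almost every $\tau$ there is no explosion for any $\eps$. Indeed, if $P[\tau_0\le c]<1/(2d)$, all clusters of $\{x:\tau_x\le c\}$ are finite, so $Y$ makes infinitely many visits to sites deeper than $c$.

Put $\psi(s):=-\log E[e^{-s\tau_0}]$. This function is increasing, concave and subadditive, and $\psi(s)\sim\Gamma(1-\alpha)P[\tau_0>1/s]$ as $s\to0$. Moreover
\begin{equation}\label{psi}
\psi(us)\le(1\vee u)\psi(s),\qquad E[1\wedge s\tau_0]\le2\psi(s).
\end{equation}
Let $p_t(x):=\PP[Y_t=x]$, $G_N(x):=\int_0^\infty e^{-t/N}p_t(x)\,dt$ and $g=g(N,\eps):=G_N(0)$. If $\zeta_N$ is an independent exponential time of mean $N$, then
\begin{equation}\label{kill}
\PP[H_x<\zeta_N]=G_N(x)/g,\qquad \EE[R_{\zeta_N}]=N/g .
\end{equation}
So both $g$ and $N/g$ increase with $N$. Hence the equation
\begin{equation}\label{scale}
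\Gamma(1+\alpha)\,\frac N{g(N,\eps)}\;\psi\Big(\frac{g(N,\eps)}n\Big)=1
\end{equation}
has a unique solution $N=N(n,\eps)$ for each $n>0$, and a unique solution $n=b(N,\eps)$ for each $N>0$. We have $N/(N+1)\le g\le C\sqrt N$ (see \eqref{heat} below). Thus, uniformly in $\eps$, $n\to\infty$ if and only if $N\to\infty$, and then $g/n\to0$. Given drifts $\eps_n$, we write $N_n:=N(n,\eps_n)$.

Let $B$ be a standard Brownian motion in $\mathbb R^d$, and $V$ an independent subordinator with $\EE[e^{-\lambda V(t)}]=e^{-t\lambda^\alpha}$. The sign $\Rightarrow$ denotes convergence in law of processes indexed by $t\ge0$, in the Skorohod $J_1$ topology. The limits in our theorems are continuous, so this amounts to locally uniform convergence.

\begin{teo}\label{main}
Let $d\ge2$. There is a set $\Omega_0$ with $P[\Omega_0]=1$ such that, for every $\tau\in\Omega_0$ and every sequence $\eps_n\in[-1,1]^d$, under $\PP_\tau^{\eps_n}$,
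\begin{equation}\label{joint}
\Big(\frac{S^{-1}(nt)}{N_n},\ \frac{X(nt)-\eps_nS^{-1}(nt)/d}{\sqrt{N_n/d}}\Big)\Rightarrow\big(V^{-1}(t),B(V^{-1}(t))\big).
\end{equation}
In particular, with $\mu_n:=\eps_n\sqrt{N_n/d}$:
\begin{itemize}
\item[(i)] If $|\mu_n|\to\infty$ and $\eps_n/|\eps_n|\to u$, then $X(nt)/(N_n|\eps_n|/d)\Rightarrow uV^{-1}(t)$.
\item[(ii)] If $\mu_n\to\mu\ne0$, then $X(nt)/\sqrt{N_n/d}\Rightarrow B(V^{-1}(t))+\mu V^{-1}(t)$.
\item[(iii)] If $\mu_n\to0$, then $X(nt)/\sqrt{N_n/d}\Rightarrow B(V^{-1}(t))$.
\end{itemize}
\end{teo}

Every sequence of drifts has a subsequence that falls under (i), (ii) or (iii).

For $d=1$, let $\rho=\sum_iw_i\delta_{x_i}$, where $(x_i,w_i)$ is a Poisson process on $\mathbb R\times(0,\infty)$ of intensity $\alpha w^{-1-\alpha}dx\,dw$. Let $\mathcal E_i$ be standard exponential variables. These objects and $B$ are all independent. For $0\le\mu<\infty$, let $l_\mu$ be the local time of $B_\mu(t):=B(t)+\mu t$. With $\kappa:=\sin(\pi\alpha)/(\pi\alpha)=1/(\Gamma(1-\alpha)\Gamma(1+\alpha))$, set
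\begin{align*}
\phi_\mu(t)&:=\int l_\mu(t,y)\rho(dy),& Z_\mu&:=B_\mu\circ\phi_\mu^{-1},\\
\phi_\infty(t)&:=\kappa^{1/\alpha}\sum_{0<x_i\le t}w_i\mathcal E_i,& Z_\infty&:=\phi_\infty^{-1}.
\end{align*}
Thus $Z_\mu$ is the F.I.N.\ diffusion with drift $\mu$. Averaged over $\rho$, $Z_\infty$ has the law of $V^{-1}$. Define $\ell_n$ by $\ell_n\psi(\ell_n/n)=\Gamma(1-\alpha)$.

\begin{teo}\label{dim1}
Let $d=1$, $\eps_n\in[0,1]$ and $\eps_n\ell_n\to\mu\in[0,\infty]$. Put $s_n:=\ell_n$ if $\mu<\infty$, and $s_n:=N_n\eps_n$ if $\mu=\infty$. The law of $(X(nt)/s_n)_{t\geq0}$ under $\PP_\tau^{\eps_n}$ converges in distribution, as a random probability measure, to the law of $Z_\mu$ given $\rho$. This limit is not deterministic. Under the annealed laws, $X(nt)/s_n\Rightarrow Z_\mu(t)$.
\end{teo}

For finite $\mu$ and pure powers, the quenched statement is implicit in the couplings of \cite{fin,cab,gmw}. Random limit laws like that of $Z_\infty$ are known for random walk in random environment \cite{ps}, and $\phi_\infty$ also appears in \cite{fm}.

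\begin{teo}\label{age}
Let $\theta>1$. If $d\ge2$, then for every $\tau\in\Omega_0$, uniformly in $\eps\in[-1,1]^d$,
\begin{equation}\label{arcsine}
\lim_{n\to\infty}\PP_\tau^\eps[X(n)=X(\theta n)]=\frac{\sin(\pi\alpha)}\pi\int_0^{1/\theta}u^{\alpha-1}(1-u)^{-\alpha}du .
\end{equation}
In the setting of Theorem \ref{dim1}, $\PP^{\eps_n}[X(n)=X(\theta n)]\to\PP[Z_\mu(1)=Z_\mu(\theta)]\in(0,1)$. For $\mu=\infty$ this limit is the right side of \eqref{arcsine}.
\end{teo}

\begin{teo}\label{response}
Let $d\ge2$ and $\tau\in\Omega_0$. Uniformly in $\eps\in[-1,1]^d$,
\[
\EE_\tau^\eps[X(n)]=(1+o(1))\frac{N(n,\eps)}{\Gamma(1+\alpha)}\,\frac\eps d .
\]
If $\eps_n\to0$, then $\EE_\tau^{\eps_n}[X(n)]=(\chi+o(1))\,\EE^0_\tau[|X(n)|^2]\,\eps_n/d$, where $\chi=1$ if $d\ge3$, and $\chi=(1\wedge2a/\alpha)^{1-\alpha}$ if $d=2$ and $|\eps_n|=n^{-a+o(1)}$.
\end{teo}

Here is the heuristic behind \eqref{scale}. In $N$ steps the walk sees about $N/g$ sites, each about $g$ times. It uses a time $n$ if one of these sites has depth about $n/g$, which requires $(N/g)P[\tau_0>n/g]\approx1$. The regime is then decided by comparing $N|\eps|$ with $\sqrt N$.

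The scales are explicit when $P[\tau_0>u]\sim u^{-\alpha}$, since then $N_n\sim\kappa n^\alpha g^{1-\alpha}$. For $\eps_n\to0$, Lemma \ref{green} gives
\[
N_n\sim\kappa n^\alpha\big(\pi^{-1}\log(n^\alpha\wedge|\eps_n|^{-2})\big)^{1-\alpha}\ \ (d=2),\qquad N_n\sim\kappa n^\alpha g(\infty,0)^{1-\alpha}\ \ (d\ge3).
\]
This yields the critical drifts stated in the abstract. In the plane, no power of $n$ is critical. For $d=1$ we get $\ell_n\sim n^{\alpha/(\alpha+1)}$, and $s_n\sim\kappa(n\eps_n)^\alpha$ if $\mu=\infty$. Taking $\eps_n=n^{-a}$ recovers the scaling limits of \cite{cab,gmw}. (The factor $\kappa$ agrees with \cite{gmw}; it is absent from the statement in \cite{cab}.)

We will use the following standard fact.

\begin{lem}\label{invert}
Let $W_j\Rightarrow W$ with $W$ continuous. Let $A_j$ be nondecreasing processes whose values at rational times converge in law, jointly with $W_j$, to those of a strictly increasing unbounded process $A$. Then $(A_j^{-1},W_j\circ A_j^{-1})\Rightarrow(A^{-1},W\circ A^{-1})$.
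\end{lem}
\begin{proof}
By Skorohod's representation we may assume almost sure convergence. The monotone functions $A_j^{-1}$ then converge pointwise to the continuous function $A^{-1}$, hence locally uniformly.
\end{proof}

\section{\textbf{The Higher Dimensional Case}}\label{high}

In this section $d\ge2$ unless stated otherwise. We take $N$ as the parameter and write $b=b(N,\eps)$ and $\Lambda=\log N$. In limits as $N\to\infty$, the drift may vary arbitrarily with $N$; equivalently, these limits are uniform in $\eps$. Put
\[
W(t):=\frac{Y_{Nt}-vNt}{\sqrt{N/d}},\qquad A(t):=\frac{S(Nt)}b,\qquad\sigma:=\sqrt{N/d}+N|v| .
\]
In any dimension, $W$ is a centered L\'evy process with identity covariance and jumps of size $\sqrt{d/N}$. Hence $W\Rightarrow B$.

\subsection{The embedded walk}
For every $d\ge1$,
\begin{equation}\label{heat}
p_t(x)\le C(1+t)^{-d/2}\Big(1\wedge\frac t{|x-vt|^2}\Big).
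\end{equation}
Indeed, $|\EE[e^{iz\cdot Y_t}]|=\exp(-\frac td\sum_j(1-\cos z_j))$, so Fourier inversion gives $p_t\le C(1+t)^{-d/2}$. If $Y_t=x$, the increment over one half of $[0,t]$ is at distance at least $|x-vt|/2$ from its mean. Apply Chebyshev's inequality to that half and the previous bound to the other half.

Also, for every $d\geq1$ and $T\ge1$, \eqref{kill} and the monotonicity of $g$ and $N/g$ give
\begin{equation}\label{crude}
\EE[R_{TN}]\le eTN/g,\qquad\EE[L_{TN}(0)]\le e\,g(TN,\eps)\le eTg .
\end{equation}

\begin{lem}\label{green}
Let $N\to\infty$ and $\eps\to\eps_*$. If $d=2$ and $\eps_*=0$, then $g\sim\pi^{-1}\log(N\wedge|\eps|^{-2})$. Otherwise $g\to g(\infty,\eps_*)<\infty$. For fixed $s>0$, uniformly in $\eps$,
\[
g(sN,\eps)\sim g,\qquad \EE[R_{sN}]\sim sN/g,
\]
and $L_{sN}(0)/g$ converges in law, with its mean, to a standard exponential variable.
\end{lem}
\begin{proof}
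If $d\ge3$ or $\eps_*\ne0$, use \eqref{heat} and dominated convergence. For $d=2$ we have $p_t(0)=\prod_{i=1}^2e^{-t/2}I_0(\beta_it/2)$, where $I_0$ is the modified Bessel function and $\beta_i=(1-(\eps^{(i)})^2)^{1/2}$. So $p_t(0)\sim(\pi t)^{-1}e^{-\gamma t}$ as $t\to\infty$ and $\eps\to0$, with $\gamma=1-(\beta_1+\beta_2)/2\asymp|\eps|^2$. Integrating gives the asymptotics of $g$. Passing to subsequences, we get $g(sN,\eps)\sim g$ uniformly.

By \eqref{kill}, the measure with distribution function $s\mapsto g\,\EE[R_{sN}]/N$ has Laplace transform $g/(\lambda g(N/\lambda,\eps))$, which tends to $1/\lambda$. The continuity theorem gives the claim on $R_{sN}$.

Finally, $L_{\zeta_N}(0)/g$ is exactly standard exponential, and
\[
\EE|L_{sN}(0)-L_{\zeta_N}(0)|\le C_s\int_0^\infty p_t(0)e^{-t/N}(1-e^{-t/N})\,dt=C_s\big(g-g(N/2,\eps)\big)=o(g).\qedhere
\]
\end{proof}

We call $\eps$ and $\eps'$ \textit{$\delta$-close} if $|\arcsin\eps^{(i)}-\arcsin\eps'^{(i)}|\le\delta$ for all $i$.

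\begin{lem}\label{close}
If $\eps,\eps'$ are $\delta$-close, the two laws of $(Y_s)_{s\le t}$ are within $C\delta\sqrt t$ in total variation. If moreover $N\to\infty$, $N'\sim N$ and $\delta\sqrt N\to0$, then $b(N',\eps')\sim b(N,\eps)$.
\end{lem}
\begin{proof}
The path is a function of $2d$ independent Poisson processes, with rates $r_j$ or $r_j'$. Their Hellinger affinity on $[0,t]$ is $\exp(-\frac t2\sum_j(\sqrt{r_j}-\sqrt{r'_j})^2)$. So the total variation distance is at most $(t\sum_j(\sqrt{r_j}-\sqrt{r_j'})^2)^{1/2}$. The first claim follows because $\sqrt{1\pm\sin\varphi}=\cos\frac\varphi2\pm\sin\frac\varphi2$ is Lipschitz on $[-\frac\pi2,\frac\pi2]$.

If $\delta\sqrt N\to0$, the distance between the two laws of $L_N(0)$ tends to $0$. Lemma \ref{green} then forces $g(N,\eps)\sim g(N,\eps')\sim g(N',\eps')$. Now use \eqref{scale} and the regular variation of $\psi^{-1}$ at $0$.
\end{proof}

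We discretize times and drifts. For integers $T\ge1$, let
\[
\cN:=\{e^{\sqrt k}:k\ge1\},\qquad D_{N,T}:=\{\eps:\ \arcsin\eps^{(i)}\in(T^3\Lambda\sqrt N)^{-1}\ZZ\text{ for all }i\}.
\]
The ratio of consecutive elements of $\cN$ tends to $1$, and $D_{N,1}\subset D_{N,T}$. For the proof of aging we also need, with $M_x:=\tau_xL_{TN}(x)/b$,
\[
\Psi_{T,\eta}:=\exp\Big(-\sum_xM_x\Big)\sum_{0<|x-y|\le\eta\sigma}M_xM_y\ \in[0,1].
\]

\begin{lem}\label{key}
There is a set $\Omega_0$ with $P[\Omega_0]=1$ such that, for $\tau\in\Omega_0$, there is no explosion and the following hold.
\begin{itemize}
\item[(a)] If $N\to\infty$ in $\cN$ and $\eps\in D_{N,1}$, the finite dimensional laws of $(W,A)$ at rational times under $\PP^\eps_\tau$ converge to those of $(B,V)$.
\item[(b)] For each $T$, $\lim_{\eta\to0}\limsup_{N\in\cN}\max_{\eps\in D_{N,1}}\EE_\tau^\eps[\Psi_{T,\eta}]=0$.
\item[(c)] For all large $N\in\cN$, all integers $T\ge1$ and all $\eps\in D_{N,T}$, $\EE_\tau^\eps[e^{-A(T)}]\le CT^{-2}$.
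\end{itemize}
\end{lem}

We first deduce the theorems from this lemma. Its proof takes the rest of the section.

\subsection{Proof of Theorems \ref{main} and \ref{response}}\label{transfer}
Fix $\tau\in\Omega_0$ and a sequence $\eps_n$. Let $N$ be the largest element of $\cN$ not exceeding $N_n$, so that $N\sim N_n$. For each $T$, choose $\eps_{n,T}\in D_{N,T}$ which is $(T^3\Lambda\sqrt N)^{-1}$-close to $\eps_n$. By Lemma \ref{close}, $b(N,\eps_{n,T})\sim n$ uniformly in $T$.

Define $W$, $A$, $b$ and $v$ from the pair $(N,\eps_{n,1})$. The drifts $\eps_n$ and $\eps_{n,1}$ give laws of $Y$ on $[0,TN]$ at distance at most $C\sqrt T/\Lambda$. So the convergence in (a) also holds under $\PP_\tau^{\eps_n}$. The law of $W$ does not depend on $\tau$ and is tight. By Lemma \ref{invert},
\[
\Big(\frac{S^{-1}(bt)}N,\ \frac{X(bt)-vS^{-1}(bt)}{\sqrt{N/d}}\Big)\Rightarrow\big(V^{-1}(t),B(V^{-1}(t))\big).
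\]
The limit is continuous, $b\sim n$, $N\sim N_n$ and $|v-\eps_n/d|\sqrt N\to0$. This gives \eqref{joint}, and (i)--(iii) follow at once.

Next we compare $\eps_n$ with $\eps_{n,T}$. For large $n$ and all $T$, Lemma \ref{close} and (c) give
\[
\PP_\tau^{\eps_n}[S^{-1}(n)>TN]\le CT^{-5/2}+\PP_\tau^{\eps_{n,T}}[S(TN)\le2b(N,\eps_{n,T})]\le CT^{-2}.
\]
So $S^{-1}(n)/N_n$ is uniformly integrable for large $n$, and its mean tends to $\EE[V^{-1}(1)]=1/\Gamma(1+\alpha)$. Given $\tau$, $S^{-1}(n)$ is a stopping time of $Y$. Wald's identities give
\[
\EE_\tau^\eps[X(n)]=\EE^\eps_\tau[S^{-1}(n)]\,\eps/d,\qquad\EE_\tau^0[|X(n)|^2]=\EE^0_\tau[S^{-1}(n)].
\]
As the sequence $\eps_n$ was arbitrary, the first claim of Theorem \ref{response} follows.

It remains to show that $N_n/N(n,0)\to\chi$. By \eqref{scale}, this ratio is $f(g_n/n)/f(g_n^0/n)$, where $g_n=g(N_n,\eps_n)$, $g_n^0=g(N(n,0),0)$ and $f(s)=s/\psi(s)$. The function $f$ is nondecreasing and regularly varying at $0$ with index $1-\alpha$. If $d\ge3$, then $g_n/g^0_n\to1$. If $d=2$, then \eqref{scale} and $g\le C\log N$ give $\log N(n,\eps)\sim\alpha\log n$, so $g_n/g_n^0\to1\wedge2a/\alpha$ by Lemma \ref{green}. \qed

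\subsection{Time control}
This subsection contains the annealed estimates. For $\lambda\ge0$ let $U_\lambda(t):=\sum_x\psi(\lambda L_t(x)/b)$. This process is adapted, nondecreasing and absolutely continuous. Since $\psi$ is subadditive, $U_\lambda(t)-U_\lambda(s)$ is bounded by a copy of $U_\lambda(t-s)$ which is independent of the path up to time $s$. Therefore
\begin{equation}\label{second}
\EE[U_\lambda(t)^2]=2\,\EE\int_0^t(U_\lambda(t)-U_\lambda(s))\,dU_\lambda(s)\le2\,\EE[U_\lambda(t)]^2 .
\end{equation}

\begin{lem}\label{annealed}
As $N\to\infty$, the finite dimensional laws of $(W,A)$ under $\PP^\eps$ converge to those of $(B,V)$.
\end{lem}
\begin{proof}
Let $f=\sum_{j=1}^k\lambda_j1_{[t_{j-1},t_j)}$, with $\lambda_j\ge0$ and $0=t_0<\dots<t_k$. Averaging over $\tau$ gives
\[
\EE\big[e^{-\int f\,dA}\,\big|\,Y\big]=e^{-U},\qquad U:=\sum_x\psi\Big(\frac1b\int_0^\infty f(s/N)1_{\{Y_s=x\}}ds\Big).
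\]
Since $W\Rightarrow B$, it suffices to show that $U$ tends in probability to the constant $\int f^\alpha$.

By Lemma \ref{green} and regular variation, $\EE[\psi(\lambda L_{hN}(0)/b)]/\psi(g/b)\to\Gamma(1+\alpha)\lambda^\alpha$ for $h>0$; uniform integrability comes from \eqref{psi}. With \eqref{scale}, this gives
\begin{equation}\label{mean}
\EE[R_{sN}]\;\EE[\psi(\lambda L_{hN}(0)/b)]\to s\lambda^\alpha\qquad(s\ge0,\ h>0).
\end{equation}
For a site first hit during $(t_{j-1}N,(t_j-h)N]$, keep only the local time collected during the next $hN$ units of time. The strong Markov property and \eqref{mean}, followed by $h\to0$, give $\liminf\EE[U]\ge\int f^\alpha$.

Now cut the intervals $[t_{j-1},t_j)$ into pieces of length at most $h$. By subadditivity $U\le\bar U$, where $\bar U$ is a sum of independent terms, one for each piece. A piece of length $h'$ on which $f=\lambda$ contributes a copy of $U_\lambda(h'N)$. Its mean is at most $\EE[R_{h'N}]\EE[\psi(\lambda L_{h'N}(0)/b)]$, which tends to $h'\lambda^\alpha$. Hence $\EE[\bar U]\to\int f^\alpha$ and $\EE|\bar U-U|\to0$. By \eqref{second}, $\limsup\operatorname{Var}\bar U\le2h\int f^{2\alpha}$. Let $h\to0$.
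\end{proof}

\begin{lem}\label{tail}
For all large $N$, all $\eps$ and all $T\ge1$, $\EE^\eps[e^{-A(T)}]\le C\exp(-cT^{1/4})$.
\end{lem}
\begin{proof}
Let $k=\lfloor\sqrt T\rfloor$. By Lemma \ref{green}, $g(2s,\eps)\le\sqrt2\,g(s,\eps)$ for all large $s$, so $g(kN,\eps)\le\sqrt{2k}\,g$. The strong Markov property and Lemma \ref{green} at scale $kN$ give
\[
\EE[U_1(kN)]\ge\EE[R_{kN/2}]\,\EE[\psi(L_{kN/2}(0)/b)]\ge\frac{c\,kN}{g(kN,\eps)}\psi(g/b)\ge c\sqrt k .
\]
By \eqref{second} and the Paley--Zygmund inequality, $U_1(kN)$ is at least half its mean with probability at least $1/8$. Moreover, $U_1(TN)$ dominates the maximum of $k$ independent copies of $U_1(kN)$. Hence $\EE[e^{-A(T)}]=\EE[e^{-U_1(TN)}]\le(7/8)^k+e^{-c\sqrt k}$.
\end{proof}

\begin{lem}\label{separate}
For every $d\ge1$ and $T\geq1$, $\lim_{\eta\to0}\limsup_{N\to\infty}\sup_\eps\EE^\eps[\Psi_{T,\eta}]=0$.
\end{lem}
\begin{proof}
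It suffices to prove convergence to $0$ along any sequence with $N\to\infty$ and $\eta\to0$. Fix $K\ge1$ and let $\tilde\tau_x:=\tau_x\wedge(Kb/g)$. By \eqref{psi}, \eqref{scale} and \eqref{crude}, the probability that $Y$ visits a site with $\tilde\tau_x\ne\tau_x$ by time $TN$ is at most $2eT(N/g)\psi(g/(Kb))\le CTK^{-\alpha}+o(1)$. Also $E[\tilde\tau_0]\le CKb/N$. Distinct sites have independent depths, so
\[
\EE[\Psi_{T,\eta}]\le CTK^{-\alpha}+o(1)+CK^2\int_0^T\!\!\int_0^T\PP[|Y_{Ns}-Y_{Nt}|\le\eta\sigma]\,ds\,dt .
\]
Every subsequential limit of $Y_{Nt}/\sigma$ has the form $\beta B(t)+ut$ with $\beta\geq0$ and $\beta+|u|=1$. An increment of such a process is almost surely nonzero, so the integral tends to $0$. Let $K\to\infty$.
\end{proof}

\subsection{The environment}
Call $\eps$ \textit{weak} if $|\eps|\le\Lambda^{200}/\sqrt N$. (No exponent of $\Lambda$ is optimized.) Set
\[
r:=(N\Lambda^{-60})^{1/d},\qquad m(\eps):=\sup_{|x|>r}\PP^\eps[H_x\le N\Lambda^8].
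\]

\begin{lem}\label{hit}
For large $N$, $m(\eps)\le\Lambda^{-1/2}$ if $\eps$ is weak, and $m(\eps)\le\Lambda^{-60}$ otherwise.
\end{lem}
\begin{proof}
Let $N^*=N\Lambda^8$ and $|x|>r$. By \eqref{kill}, $\PP[H_x\le N^*]\le eG_{N^*}(x)/g$, and $g\ge1/2$. If $d\ge3$, integrate \eqref{heat} separately over $t\le|x|/2$ and $t>|x|/2$. Since $|v|\le1$, we get $G_{N^*}(x)\le C|x|^{-1/2}$, which is enough.

Let $d=2$. Then \eqref{heat} gives $p_t(x)\le C/(t+(|x|-|v|t)^2)$. In particular $p_t(x)\le C|x|^{-2}$ for $t\le t_1:=|x|/(2|v|)$. If $\eps$ is not weak, then $|x||v|\ge\Lambda^{170}/2$, and
\[
G_{N^*}(x)\le\frac{Ct_1}{|x|^2}+\int_{\mathbb R}\frac{C\,dt}{t_1+(|x|-|v|t)^2}\le\frac C{\sqrt{|x||v|}}\le C\Lambda^{-85}.
\]
If $\eps$ is weak, then $t_0:=t_1\wedge|x|^2\ge N\Lambda^{-230}$, and
\[
G_{N^*}(x)\le C+C\int_{t_0}^\infty e^{-t/N^*}\frac{dt}t\le C\log\Lambda .
\]
In this case $g\ge c\Lambda$ by Lemma \ref{green}.
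\end{proof}

A functional $\Phi(Y,\tau)\in[0,1]$, defined for all $\tau\in[0,\infty)^{\ZZ^d}$, is \textit{$(N,T,\eps)$-admissible} if
\[
|\Phi(Y,\tau)-\Phi(Y,\tau')|\le\sum_x|\tau_x-\tau'_x|\,L_{TN}(x)/b .
\]
A pair $(T,\eps)$, with $T\ge1$ an integer and $\eps\in D_{N,T}$, is \textit{tame} if either $\eps$ is weak and $T\le\Lambda^{1/20}$, or $\eps$ is not weak and $T\le\Lambda^8$. Note that
\begin{equation}\label{count}
|D_{N,T}|\le C(T^3\Lambda\sqrt N)^d,\qquad|\{\eps\in D_{N,T}:\eps\text{ weak}\}|\le C(T^3\Lambda^{201})^d .
\end{equation}

\begin{lem}\label{conc}
Fix an admissible functional $\Phi=\Phi_{N,T,\eps}$ for each triple $(N,T,\eps)$. Then $P$-almost surely, for all large $N\in\cN$ and all tame pairs $(T,\eps)$,
\[
\big|\EE_\tau^\eps[\Phi]-\EE^\eps[\Phi]\big|\le3\delta,\qquad\delta:=T^{-2}\Lambda^{-1/20}.
\]
\end{lem}
\begin{proof}
Let $F(\tau):=\EE_\tau^\eps[\Phi]$, $h(x):=\PP^\eps[H_x\le TN]$ and $\xi_x:=1\wedge(\tau_xg/b)$. By \eqref{psi} and \eqref{scale}, $E[\xi_x]\le Cg/N$. Suppose that $\tau$ and $\tau'$ differ only at $x$. The strong Markov property at $H_x$, Jensen's inequality and \eqref{crude} give
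\begin{equation}\label{influence}
|F(\tau)-F(\tau')|\le h(x)\Big(1\wedge\frac{|\tau_x-\tau_x'|\,\EE[L_{TN}(0)]}b\Big)\le eT\,h(x)(\xi_x+\xi_x').
\end{equation}

\emph{Sites near the origin.} Let $\tilde F(\tau)$ be the value of $F$ after the depths in $\{|x|\le r\}$ are set to $0$. Let $u_N:=\sup_\eps g/b$. Since $g\le C\Lambda$, \eqref{scale} gives $\psi(u_N)\le C\Lambda/N$. By \eqref{influence},
\[
|F-\tilde F|\le eT\,\Xi_N,\qquad\Xi_N:=\sum_{|x|\le r}1\wedge u_N\tau_x .
\]
The variable $\Xi_N$ does not depend on $(T,\eps)$, and $E[\Xi_N]\le C\Lambda^{-59}$. As $\Lambda=\sqrt k$ along $\cN$, Markov's inequality and Borel--Cantelli give $\Xi_N\le\Lambda^{-50}$ eventually. Since $T\le\Lambda^8$, both $|F-\tilde F|$ and $|E[F]-E[\tilde F]|$ are then at most $\delta$.

\emph{The other sites.} Freedman's inequality \cite{fre} states the following. If a martingale has increments bounded by $K$ and total conditional variance at most $s$, it deviates by $\delta$ from its initial value with probability at most $2\exp(-\delta^2/(2s+2K\delta))$.

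Reveal the depths in $\{|x|>r\}$ one by one, and consider the Doob martingale of $\tilde F$. By \eqref{influence}, its increment at $x$ is at most $eTh(x)(\xi_x+E[\xi_x])\le2eTm(\eps)$ in absolute value. By \eqref{crude}, its total conditional variance is at most
\[
CT^2\sum_{|x|>r}h(x)^2E[\xi_0]\le CT^2m(\eps)\,\EE[R_{TN}]\,\frac gN\le CT^3m(\eps).
\]
Therefore
\[
P\big[|\tilde F-E[\tilde F]|>\delta\big]\le2\exp\big(-c\,T^{-7}\Lambda^{-1/10}/m(\eps)\big).
\]
We apply Lemma \ref{hit} and \eqref{count}. There are at most $\Lambda^C$ tame pairs with $\eps$ weak, and for each the bound is at most $2\exp(-c\Lambda^{1/20})$. There are at most $e^{C\Lambda}$ other tame pairs, and for each the bound is at most $2\exp(-c\Lambda^3)$. Both totals are summable over $N\in\cN$, so Borel--Cantelli finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
For each finite set of rational times, choose a countable convergence determining family of Lipschitz functions, with values in $[0,1]$, of the values of $(W,A)$ at these times. A small constant multiple of each such function is admissible once $T$ exceeds these times. For fixed $T$ and large $N$, all pairs $(T,\eps)$ with $\eps\in D_{N,1}$ are tame. So Lemmas \ref{annealed} and \ref{conc} give (a).

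Let $M=\sum_xM_x$. The derivative of $\Psi_{T,\eta}$ in $M_x$ is at most $e^{-M}\max(2M,M^2)\le1$ in absolute value, so $\Psi_{T,\eta}$ is admissible. It is also monotone in $\eta$. Lemmas \ref{separate} and \ref{conc}, used for rational $\eta$, give (b).

The functional $e^{-A(T)}$ is admissible, so Lemmas \ref{tail} and \ref{conc} give (c) for tame pairs. If $(T,\eps)$ is not tame, then $T>\Lambda^{1/20}$, and either $\eps$ is weak or $\Lambda<T^{1/8}$. In view of \eqref{count}, for a given $T$ there are at most $\exp(CT^{1/8})$ such drifts in $D_{N,T}$. By Lemma \ref{tail} and Markov's inequality, the probability that $\EE_\tau^\eps[e^{-A(T)}]>T^{-2}$ for some pair which is not tame is at most
\[
\sum_{T>\Lambda^{1/20}}CT^2\exp(CT^{1/8}-cT^{1/4}).
\]
This is summable over $N\in\cN$, which proves (c). We have discarded only countably many null sets. \qed

\section{\textbf{The One Dimensional Case}}\label{one}

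We prove Theorem \ref{dim1}, writing $\eps,N,\ell$ for $\eps_n,N_n,\ell_n$.

\subsection{The coupled environments}
For $d=1$ we have $p_t(0)=e^{-t}I_0(t\sqrt{1-\eps^2})$, so $g=(\eps^2+2/N+1/N^2)^{-1/2}$. Along a subsequence on which $\eps^2N$ is bounded, $g\asymp\sqrt N$. Then \eqref{scale} gives $\sqrt N\psi(\sqrt N/n)\asymp1$, so $\sqrt N\asymp\ell$ and $\eps\ell$ is bounded. Along a subsequence on which $\eps^2N\to\infty$, we have $g\sim1/\eps$ and $N/g^2\to\infty$. Then \eqref{scale} gives $g\psi(g/n)\to0$, so $g=o(\ell)$ and $\eps\ell\to\infty$. We conclude that
\begin{equation}\label{dichotomy}
N\asymp\ell^2\ \text{ if }\mu<\infty,\qquad\eps^2N\to\infty\text{ and }g\sim1/\eps\ \text{ if }\mu=\infty .
\end{equation}

Let $a_n=\ell$ and $\hat\rho=\rho$ if $\mu<\infty$. Let $a_n=1/\eps$ and $\hat\rho=\kappa^{1/\alpha}\rho$ if $\mu=\infty$. Define
\[
\rho_n:=\sum_x\frac{a_n\tau_x}n\,\delta_{x/s_n}.
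\]
In both cases $s_n\to\infty$, and $s_n\psi(\lambda a_n/n)$ converges to the Laplace exponent of $\hat\rho([0,1])$. By the stable functional limit theorem \cite[Section 4.5]{whi}, the distribution function of $\rho_n$ converges in law, in $J_1$, to that of $\hat\rho$. By Skorohod's representation, we can choose a copy of the environment for each $n$ so that this convergence is almost sure. Then $\rho_n\to\hat\rho$ vaguely, and each atom of $\hat\rho$ is the limit, in position and weight, of atoms of $\rho_n$.

Fix such a realization, with no atom of $\rho$ at a rational point. It suffices to prove that the quenched laws converge to the law of $Z_\mu$ given $\rho$.

\subsection{The supercritical regime}
Let $\mu=\infty$. By \eqref{dichotomy}, $Y_{Nt}/s_n\to t$ locally uniformly in probability. Also
\begin{equation}\label{clock}
S(Nt)/n=\sum_x\rho_n(\{x/s_n\})\,\eps L_{Nt}(x).
\end{equation}
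The variable $\eps L_\infty(x)$ is standard exponential for $x\ge0$, and has mean at most $1$ for all $x$. For fixed $\delta>0$, the probability that the walk ever goes a distance $\delta s_n$ to the left of its starting point is at most $(\frac{1-\eps}{1+\eps})^{\delta s_n}\le e^{-\delta\eps^2N}$, which tends to $0$.

Take sites $z_1<\dots<z_k$, depending on $n$, such that the $z_j/s_n$ have distinct nonzero limits $y_j$. The sites with $y_j<0$ are never visited, with probability tending to $1$. For the others, the local times at $z_j$ before $H_{z_{j+1}}$ are independent, where $H_{z_{k+1}}:=\infty$. By the backtracking bound they equal $L_\infty(z_j)$ with probability tending to $1$. Similarly, if $t\ne y_j$, then $L_{Nt}(z_j)=1_{\{y_j<t\}}L_\infty(z_j)$ with probability tending to $1$. So the variables $\eps L_{Nt}(z_j)$ converge jointly to $1_{\{0<y_j<t\}}\mathcal E_j$.

Consider finitely many rational times, all smaller than an integer $K$. With probability tending to $1$, only sites with $|x|\le Ks_n$ contribute to \eqref{clock}. Apply the previous paragraph to the sites that approximate the $k$ largest atoms of $\hat\rho$ in $[-K,K]$. The expected contribution of the remaining sites with $|x|\le Ks_n$ is at most their $\rho_n$-mass. This mass vanishes when $n\to\infty$ and then $k\to\infty$. Hence $S(Nt)/n$ converges to $\phi_\infty(t)$, jointly at rational times. Lemma \ref{invert} gives the result.

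\subsection{The critical and subcritical regimes}
Let $\mu<\infty$. First take the embedded walk without drift, and let $\gamma_n(t):=\ell^{-1}\sum_xl_0(t,x/\ell)$. As in \cite{sto}, this walk can be realized as $Y_{\ell^2t}/\ell=B(\gamma_n^{-1}(t))$. Then $L_{\ell^2t}(x)=\ell\, l_0(\gamma_n^{-1}(t),x/\ell)$, and
\[
S(\ell^2t)/n=\int l_0(\gamma_n^{-1}(t),y)\,\rho_n(dy).
\]
Brownian local time is jointly continuous, with compact support in $y$. So $\gamma_n(t)\to t$, and $(Y_{\ell^2t}/\ell,S(\ell^2t)/n)\to(B(t),\phi_0(t))$ locally uniformly.

We add the drift by a change of measure, as in \cite{lr}. Let $J$ be the number of jumps by time $\ell^2T$. On $[0,\ell^2T]$, the walk with drift $\eps$ has density
\[
\exp\big(Y_{\ell^2T}\operatorname{artanh}\eps+\tfrac J2\log(1-\eps^2)\big)
\]
with respect to the walk without drift. This density converges in probability to $\exp(\mu B(T)-\mu^2T/2)$. All these variables have mean $1$, so the convergence holds in $L^1$. By the Cameron--Martin formula, with drift $\eps$ the pair $(Y_{\ell^2t}/\ell,S(\ell^2t)/n)$ converges in law to $(B_\mu,\phi_\mu)$.

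The process $\phi_\mu$ is strictly increasing because $\rho$ has full support. It is unbounded because $\rho$ has arbitrarily large atoms in $(0,\infty)$, while $l_\mu(\infty,y)$ is positive and has the same law for all $y>0$. Lemma \ref{invert} gives the result.

Finally, for every $\mu\in[0,\infty]$, the process $Z_\mu$ spends almost all its time at atoms of $\rho$. So $\int_0^1\PP[Z_\mu(t)\in\cdot\,|\,\rho]\,dt$ is a probability measure carried by these atoms. It cannot be deterministic, since a fixed point is almost surely not an atom of $\rho$. \qed

\section{\textbf{Aging}}\label{aging}

We prove Theorem \ref{age}. If $d\ge2$, fix $\tau\in\Omega_0$ and a sequence $\eps_n$, and let $Q_n=\PP_\tau^{\eps_n}$. Passing to a subsequence, we may assume that one of (i)--(iii) of Theorem \ref{main} applies. If $d=1$, let $Q_n=\PP^{\eps_n}$. Let $X_n$ be the rescaled walk of the relevant theorem, and $Z$ its limit. We will show that
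\begin{equation}\label{goal}
Q_n[X_n(1)=X_n(\theta)]\to\mathcal R(\theta):=\PP[Z(1)=Z(\theta)].
\end{equation}
The diagonal is closed, so the $\limsup$ is at most $\mathcal R(\theta)$. The lower bound needs three lemmas.

\begin{lem}\label{monotone}
If $0\le r\le1\le s$ and $t-s\ge\theta-1$, then
\[
Q_n[X_n(r)=X_n(s)=X_n(t)]\le Q_n[X_n(1)=X_n(\theta)].
\]
\end{lem}
\begin{proof}
Fix the environment, and let $q_x(t)$ be the probability that $X$, started at $x$, is at $x$ at time $t$. If all $|\eps^{(i)}|<1$, then $X$ is reversible for the measure $\tau_x\prod_i\big(\frac{1+\eps^{(i)}}{1-\eps^{(i)}}\big)^{x\cdot\mathbf e_i}$. So $q_x$ is nonincreasing, by the spectral theorem. This extends to all $\eps$, because $q_x(t)$ is continuous in $\eps$ by non-explosion and the first part of Lemma \ref{close}, which holds for every $d$.

Let $H$ be the hitting time of $x$ by $X$. The quenched probability that $X$ is at $x$ at the three times $rn$, $sn$, $tn$ is at most
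\[
\EE_\tau[q_x(sn-H);H\le n]\,q_x((t-s)n)\le\EE_\tau[q_x(n-H);H\le n]\,q_x((\theta-1)n).
\]
The right side equals $\PP_\tau[X(n)=X(\theta n)=x]$. Sum over $x$, and average over $\tau$ if $d=1$.
\end{proof}

\begin{lem}\label{merge}
For every $T_0>0$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\int_0^{T_0}\!\!\int_0^{T_0}Q_n[0<|X_n(s)-X_n(t)|\le\eta]\,ds\,dt=0 .
\]
\end{lem}
\begin{proof}
Define $A$, $b$, $\sigma$ and $\Psi_{T,\eta}$ from the pair $(N,\eps_{n,1})$ of Subsection \ref{transfer} if $d\ge2$, and from $(N_n,\eps_n)$ if $d=1$. Then $b\sim n$, and $\sigma$ is comparable to the space scale of $X_n$; for $d=1$ this is \eqref{dichotomy}. So we may replace $X_n(t)$ by $X(bt)/\sigma$.

By the convergence of the clocks, the event $\{T_0\le A(T)\le K\}$ has $Q_n$-probability as close to $1$ as we wish for large $n$, if we choose $T$ and then $K$ large. On this event, $X(b\,\cdot)$ spends time at most $M_x$ at $x$ during $[0,T_0]$. Hence the set of $(s,t)\in[0,T_0]^2$ with $0<|X(bs)-X(bt)|\le\eta\sigma$ has area at most $e^K\Psi_{T,\eta}$. For $d=1$, apply Lemma \ref{separate}. For $d\ge2$, apply Lemma \ref{key}(b) and Lemma \ref{close}.
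\end{proof}

\begin{lem}\label{constant}
For $t>0$, $\PP[Z(s)\ne Z(t)]\to0$ as $s\to t$. Moreover $\mathcal R(\theta)<1$. If $d\ge2$ or $\mu=\infty$, then $\mathcal R(\theta)$ is the right side of \eqref{arcsine}.
\end{lem}
\begin{proof}
If $d\ge2$ or $\mu=\infty$, then $\PP[Z(s)=Z(t)]=\PP[V^{-1}(s)=V^{-1}(t)]$, by the independence of $B$ and $V$. For $s<t$ this is the probability that $V$ jumps over $(s,t)$. By the generalized arcsine law it is the right side of \eqref{arcsine} with $\theta=t/s$. All the claims follow.

Let $d=1$ and $\mu=0$. By the scaling of $B$ and $\rho$, $Z_0$ is self-similar with index $\alpha/(1+\alpha)$. It is not identically zero, so $\mathcal R(\theta)<1$. Self-similarity also gives
\[
\PP[Z_0(ct)\ne Z_0(t)]=\EE\int_1^21_{\{Z_0(cu)\ne Z_0(u)\}}\,du .
\]
The countably many sets $\{u:Z_0(u)=x_i\}$ cover almost all times, and dilations act continuously on $L^1$. So the right side tends to $0$ as $c\to1$.

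Let $0<\mu<\infty$. Given $\rho$, the time at which the clock reaches a given level is a stopping time of the Brownian path. It is almost surely finite both with and without drift. By the Cameron--Martin formula, the laws of $Z_\mu$ and $Z_0$ on a bounded time interval are therefore equivalent. Both claims carry over.
\end{proof}

\begin{proof}[Proof of Theorem \ref{age}]
Let $0<\delta<1$ and $\Delta:=[1-\delta,1]\times[1,1+\delta]\times[\theta+\delta,\theta+2\delta]$. For $(r,s,t)\in\Delta$, Lemma \ref{monotone} gives
\begin{align*}
Q_n[X_n(1)=X_n(\theta)]\ge{}&Q_n[|X_n(r)-X_n(s)|<\eta,\ |X_n(s)-X_n(t)|<\eta]\\
&-Q_n[0<|X_n(r)-X_n(s)|\le\eta]-Q_n[0<|X_n(s)-X_n(t)|\le\eta].
\end{align*}
Average over $\Delta$, let $n\to\infty$, and then let $\eta\to0$. The first event is open, so the convergence $X_n\Rightarrow Z$, Fatou's lemma and Lemma \ref{merge} give
\[
\liminf_{n\to\infty}Q_n[X_n(1)=X_n(\theta)]\ge\delta^{-3}\int_\Delta\PP[Z(r)=Z(s)=Z(t)]\,dr\,ds\,dt .
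\]
By Lemma \ref{constant}, the right side tends to $\mathcal R(\theta)$ as $\delta\to0$. This proves \eqref{goal}. For $d\ge2$ the sequence of drifts was arbitrary, so the convergence is uniform in $\eps$.

It remains to see that $\mathcal R(\theta)>0$. The inequality $q_x(khn)\ge q_x(hn)^k$, Jensen's inequality and \eqref{goal} give $\mathcal R(1+kh)\ge\mathcal R(1+h)^k$. By Lemma \ref{constant}, the right side is positive for small $h$.
\end{proof}

\end{document}
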